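\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Hone}{\mathcal H^1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The periodic smectic model through one sharp inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Novack and Yan established compactness, existence of minimizers and an asymptotic lower bound for the periodic smectic energy
\[
\E_\e(w)=\frac12\int_{\T^2}\frac1\e\Big(|\partial_1|^{-1}\big(\partial_2w-\partial_1\tfrac12w^2\big)\Big)^2+\e(\partial_1w)^2\,dx .
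\]
We obtain all three from one elementary inequality for the cubic increments of $w$. Its constant is optimal, so it gives the lower bound without entropies. Combined with a moving average, it gives compactness without Besov embeddings or Fourier estimates. The argument also extends compactness in $L^p$ from $p<10/3$ to the optimal range $p<5$.
\end{abstract}

\section{Introduction}

The subject of this note is the functional
\begin{equation}\label{energy}
\E_\e(w)=\frac12\int_{\T^2}\frac1\e\big(|\partial_1|^{-1}\eta_w\big)^2+\e(\partial_1w)^2\,dx,
\qquad \eta_w=\partial_2w-\partial_1\tfrac12w^2 .
\end{equation}
Here $\e>0$, $\T=\R/\mathbb Z$, and $w\in L^2(\T^2)$ has \emph{vanishing mean}, by which we always mean that $\int_0^1w\,dx_1=0$ for a.e.\ $x_2$. The operator $|\partial_1|^{-1}$ is the Fourier multiplier $|k_1|^{-1}$. The functional arises, with $w=\partial_1u$, from the energy
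\begin{equation}\label{smectic}
E_\e(u)=\frac12\int_{\T^2}\frac1\e\Big(\partial_2u-\tfrac12(\partial_1u)^2\Big)^2+\e(\partial_{11}u)^2\,dx
\end{equation}
of a smectic liquid crystal whose layers are displaced by $u$; see \cite{BM,NY1}.

In \cite{NY1}, Novack and Yan identified the limiting cost of a jump of $\nabla u$ as $\e\to0$, and proved compactness assuming a bound on $\partial_1u$ in $L^p$ for some $p>6$. In \cite{NY} they removed that assumption on the torus. They showed that sequences with bounded energy \eqref{energy} are precompact in $L^p$ for $p<10/3$, and for $p<6$ if $\e$ is fixed. They deduced that \eqref{smectic} has minimizers, and they proved the sharp lower bound for limits in $BV\cap L^\infty$.

Two separate arguments are used in \cite{NY}. The one for compactness follows Ignat, Otto, Ried and Tsatsoulis \cite{IORT}. It combines two Howarth--K\'arm\'an--Monin identities, embedding lemmas for Besov spaces, and a decomposition in frequency. The one for the lower bound estimates the production of an entropy by duality and evaluates it with the $BV$ chain rule.

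We replace both by consequences of the inequality
\begin{equation}\label{intro}
\frac1{6r^2}\int_0^r\!\int_{\T^2}|w(x_1+h,x_2)-w(x_1,x_2)|^3\,dx\,dh\le\E_\e(w)
\qquad\text{for all }r,\e>0 .
\end{equation}
It says that $w$ is close to its average over horizontal segments of length $r$, and these averages are compact by Rellich's theorem. Moreover, its left side does not involve $\e$, so it passes to the limit by Fatou's lemma. As $r\to0$, the jumps of the limit contribute exactly the sharp lower bound.

The proof of \eqref{intro} starts from the identity \eqref{HKM} below, which we derive in a few lines. This identity is due to Goldman, Josien and Otto \cite[Lemma 4.1]{GJO}, is related to the work of Golse and Perthame \cite{GP}, and is one of the two used in \cite{NY}. With an unspecified constant, \eqref{intro} is contained in \cite[Lemma 2.6]{NY}. Our observation is that integrating the identity \emph{twice} in $h$ leads to a variance, and hence to the optimal constant. We are not aware of an earlier derivation of the lower bound along these lines. That cubic increments detect jump energies is known from Poliakovsky \cite{Pol}, who used them for upper bounds in problems of Aviles--Giga type. Our uses of the moving average are the standard ones from real interpolation and from Aubin--Lions arguments.

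Section \ref{sec:cpt} contains the proof of \eqref{intro}, the $L^p$ estimates, compactness and existence. Section \ref{sec:lbd} contains the lower bound, which needs nothing from Section \ref{sec:cpt} beyond \eqref{intro}. Only textbook results are quoted in the proofs.

\section{Compactness of sequences with bounded energy}\label{sec:cpt}

\subsection{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\T^2)$, and set
\[
\partial_1^hg(x)=g(x+h\mathbf e_1)-g(x),\qquad
A_rg(x)=\frac1r\int_0^rg(x+h\mathbf e_1)\,dh,\qquad \mathbf e_1=(1,0).
\]
Let $\A$ be the set of $w\in L^2(\T^2)$ with vanishing mean for which \eqref{energy} is finite. For $w\in\A$, let $f_w\in L^2(\T^2)$ be the function with vanishing mean such that
\begin{equation}\label{burgers}
\partial_2w-\partial_1\tfrac12w^2=\partial_1f_w .
\end{equation}
Then $\|f_w\|_2=\||\partial_1|^{-1}\eta_w\|_2$, and $f_w$ is smooth if $w$ is. For every $\e>0$,
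\begin{equation}\label{young}
\E(w):=\|f_w\|_2\|\partial_1w\|_2\le\frac1{2\e}\|f_w\|_2^2+\frac\e2\|\partial_1w\|_2^2=\E_\e(w).
\end{equation}

For smooth $z$ with vanishing mean, put $M(z)=\max_{x_2}\int_0^1z^2\,dx_1$. A smooth function $\phi$ on $\T$ satisfies $\max\phi\le\min\phi+\frac12\int_0^1|\phi'|$. In the variable $x_2$ this gives
\begin{equation}\label{M}
M(z)\le\|z\|_2^2+\int_0^1\Big|\int_0^1z\,\partial_2z\,dx_1\Big|\,dx_2 .
\end{equation}
In the variable $x_1$ it gives $\max_{x_1}z^4\le(\int_0^1|z\,\partial_1z|\,dx_1)^2\le M(z)\int_0^1(\partial_1z)^2dx_1$, and so
\begin{equation}\label{six}
\|z\|_6^6\le M(z)^2\,\|\partial_1z\|_2^2 .
\end{equation}

The only purpose of the next lemma is to justify computing with smooth functions.

\begin{lemma}\label{lem:approx}
Let $w\in\A$ and let $z=w*\rho_\delta$, where $\rho_\delta$ is a standard mollifier. As $\delta\to0$, we have $z\to w$ in $L^6$, and $\partial_1z\to\partial_1w$ and $f_z\to f_w$ in $L^2$.
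\end{lemma}

\begin{proof}
Since $w^2\le\int_0^1(\partial_1w)^2dx_1$ a.e., the norm of $w\,\partial_1w$ in $L^1_{x_2}L^2_{x_1}$ is at most $\|\partial_1w\|_2^2$. Mollification does not increase this norm. Inserting $\partial_2z=(w\,\partial_1w)*\rho_\delta+\partial_1(f_w*\rho_\delta)$ into \eqref{M} and integrating the last term by parts, we get
\[
M(z)\le\|w\|_2^2+M(z)^{1/2}\|\partial_1w\|_2^2+\E(w).
\]
Thus $M(z)$ is bounded independently of $\delta$. By \eqref{six}, $w\in L^6$, and the first two convergences follow. Finally, $f_z$ is obtained by subtracting the $x_1$-mean from $f_w*\rho_\delta+\frac12(w^2*\rho_\delta-z^2)$, which tends to $f_w$ in $L^2$.
\end{proof}

\subsection{Increment and $L^p$ estimates}

By \eqref{young}, the following proposition implies \eqref{intro}.

\begin{proposition}\label{prop:key}
For every $w\in\A$ and $r>0$,
\begin{equation}\label{key}
\int_0^r\|\partial_1^hw\|_3^3\,dh\le6r^2\,\E(w).
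\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:approx} we may take $w$ smooth. Write $f=f_w$, $v=\partial_1^hw$ and $S(h)=\|v\|_3^3$. Taking increments in \eqref{burgers} gives
\[
\partial_2v-v\,\partial_1v-\partial_1(wv)=\partial_1\partial_1^hf .
\]
Multiply by $|v|$ and integrate over $\T^2$. The first two terms become derivatives and drop out. Since $|v|\partial_1(wv)=\frac12v|v|\,\partial_1w+\frac12\partial_1(wv|v|)$, what remains is
\[
\frac12\int_{\T^2}v|v|\,\partial_1w\,dx=\int_{\T^2}\partial_1^hf\;\partial_1|v|\,dx .
\]
On the other hand $\partial_hv=\partial_1w+\partial_1v$, so $S'(h)=3\int_{\T^2}v|v|\,\partial_1w\,dx$. Therefore
\begin{equation}\label{HKM}
S'(h)=6\int_{\T^2}\partial_1^hf\;\partial_1|v|\,dx\le6\,\|\partial_1^hf\|_2\,\|\partial_1^h\partial_1w\|_2 .
\end{equation}
For any $g\in L^2(\T^2)$, translation invariance and expansion of the square give
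\begin{equation}\label{variance}
\begin{split}
\int_0^r(r-h)\|\partial_1^hg\|_2^2\,dh
&=\frac12\int_0^r\!\!\int_0^r\|g(\cdot+s\mathbf e_1)-g(\cdot+t\mathbf e_1)\|_2^2\,ds\,dt\\
&=r^2\big(\|g\|_2^2-\|A_rg\|_2^2\big)\le r^2\|g\|_2^2 .
\end{split}
\end{equation}
We use $S(0)=0$, then \eqref{HKM}, the Cauchy--Schwarz inequality for the measure $(r-h)\,dh$, and \eqref{variance} with $g=f$ and $g=\partial_1w$:
\[
\int_0^rS(h)\,dh=\int_0^r(r-h)S'(h)\,dh\le6r^2\|f\|_2\|\partial_1w\|_2 .\qedhere
\]
\end{proof}

By Jensen's inequality, \eqref{key} implies
\begin{equation}\label{close}
\|w-A_rw\|_3^3\le6r\,\E(w).
\end{equation}
Since $A_1w=0$, we have in particular $\|w\|_3^3\le6\E(w)$.

\begin{lemma}\label{lem:lp}
Let $w\in\A$ and $K=\E(w)+(6\E(w))^{2/3}$. Then
\begin{align}
\|w\|_p^p&\le C(p)\,\E(w)\,K^{(p-3)/2}\qquad\text{for }3\le p<5,\label{lp}\\
\|w\|_6^6&\le K^2\|\partial_1w\|_2^2 .\label{l6}
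\end{align}
\end{lemma}

\begin{proof}
We may take $w$ smooth and nonzero, so that $K>0$. By \eqref{burgers}, $\int_0^1w\,\partial_2w\,dx_1=-\int_0^1f_w\,\partial_1w\,dx_1$. Hence \eqref{M} gives $M(w)\le\|w\|_2^2+\E(w)\le K$, and \eqref{l6} follows from \eqref{six}.

Given $\lambda\ge K^{1/2}$, choose $r=K/\lambda^2\le1$. Then $|A_rw|\le(M(w)/r)^{1/2}\le\lambda$ everywhere. By \eqref{close} and Chebyshev's inequality,
\[
|\{|w|>2\lambda\}|\le|\{|w-A_rw|>\lambda\}|\le6K\E(w)\,\lambda^{-5}.
\]
Use this for $\lambda\ge K^{1/2}$ in the formula $\|w\|_p^p=p2^p\int_0^\infty\lambda^{p-1}|\{|w|>2\lambda\}|\,d\lambda$. The range $\lambda<K^{1/2}$ contributes at most $C(p)K^{(p-3)/2}\|w\|_3^3$, and \eqref{lp} follows.
\end{proof}

\begin{remark}
This recovers the three estimates of \cite[Lemma 2.7]{NY}. The Besov estimate $\|\partial_1^hw\|_3^3\le24h\,\E(w)$ is immediate from \eqref{HKM}. With $\alpha=\max\{2,p\}$, the other two follow from
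\[
\|w\|_p^\alpha\le C(p)\,\E(w)^{2/3}K^{(\alpha-2)/2}\quad(p<5),\qquad
\|w\|_p^\alpha\le\frac2\e\,\E_\e(w)\,K^{(\alpha-2)/2}\quad(p\le6).
\]
For the first, use $\E(w)^{1/3}\le K^{1/2}$ together with \eqref{lp}, or with $\|w\|_p^3\le6\E(w)$ if $p\le3$. For the second, interpolate between $\|w\|_2\le\|\partial_1w\|_2$ and \eqref{l6}.
\end{remark}

\subsection{Compactness and existence of minimizers}

The next theorem contains Proposition 2.9 and Corollaries 2.10 and 2.11 of \cite{NY}.

\begin{theorem}\label{thm:cpt}
Let $0<\e_n\le\e_0$, and let $w_n\in\A$ satisfy $\sup_n\E_{\e_n}(w_n)<\infty$. Then $\{w_n\}$ is precompact in $L^p(\T^2)$ for $1\le p<5$. If $\e_n$ does not depend on $n$, the same holds for $1\le p<6$.
\end{theorem}

\begin{proof}
By \eqref{young} and \eqref{close}, $f_{w_n}$ is bounded in $L^2$ and $w_n$ is bounded in $L^3$. Fix $r>0$. By \eqref{burgers},
\[
\partial_1A_rw_n=\frac1r\,\partial_1^rw_n,\qquad
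\partial_2A_rw_n=\frac1r\,\partial_1^r\Big(\frac12w_n^2+f_{w_n}\Big).
\]
So $\{A_rw_n\}$ is bounded in $W^{1,1}(\T^2)$, and hence precompact in $L^1$. By \eqref{close}, $\sup_n\|w_n-A_rw_n\|_1\to0$ as $r\to0$. Thus $\{w_n\}$ is totally bounded in $L^1$. By Lemma \ref{lem:lp} it is bounded in $L^q$ for every $q<5$, and in $L^6$ if $\e_n$ is constant. Both claims follow by interpolation.
\end{proof}

As in \cite[Corollary 2.12]{NY}, the direct method now applies to \eqref{smectic}. For $g:\T\to\R$, let
\[
\widetilde\A_{\e,g}=\Big\{u\in W^{1,2}(\T^2):\ E_\e(u)<\infty,\ \int_0^1u\,dx_1=g\ \text{ a.e.}\Big\}.
\]

\begin{corollary}\label{cor:exist}
If $\widetilde\A_{\e,g}$ is not empty, then $E_\e$ attains its minimum on it.
\end{corollary}

\begin{proof}
Let $u_n$ be a minimizing sequence, $w_n=\partial_1u_n$ and $R_n=\partial_2u_n-\frac12w_n^2$. Then $f_{w_n}=R_n-\int_0^1R_n\,dx_1$, so $\E_\e(w_n)\le E_\e(u_n)$. By Theorem \ref{thm:cpt} we may assume that $w_n$ converges in $L^4$. Then $\nabla u_n$ is bounded in $L^2$. The mean of $u_n$ is fixed, so a subsequence converges weakly in $W^{1,2}$ to some $u$ with $\int_0^1u\,dx_1=g$. Now $R_n\rightharpoonup\partial_2u-\frac12(\partial_1u)^2$ and $\partial_{11}u_n\rightharpoonup\partial_{11}u$ in $L^2$. Hence $E_\e(u)\le\liminf_nE_\e(u_n)$.
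\end{proof}

\begin{remark}
Neither range in Theorem \ref{thm:cpt} can be enlarged. Take $0\ne\psi\in C_c^\infty((0,1)^2)$, $q\in\{5,6\}$ and $\lambda\ge1$. Define $u_\lambda=\lambda^{-1}\psi(\lambda^2x_1,\lambda^{q-2}x_2)$ on $[0,1)^2$, extend it periodically, and let $w_\lambda=\partial_1u_\lambda$. Then
\[
\|\partial_2u_\lambda-\tfrac12w_\lambda^2\|_2^2\le C\lambda^{q-6},\qquad
\|\partial_1w_\lambda\|_2^2\le C\lambda^{6-q}.
\]
So $\E_\e(w_\lambda)$ stays bounded as $\lambda\to\infty$, with $\e=1/\lambda$ if $q=5$ and with fixed $\e$ if $q=6$. But $w_\lambda\to0$ in measure, while $\|w_\lambda\|_q$ is a positive constant.
\end{remark}

\section{Lower bound}\label{sec:lbd}

\subsection{Two facts about BV functions}

Let $w\in BV(\T^2)$ have jump set $J_w$, unit normal $\nu=(\nu_1,\nu_2)$ and traces $w^+\ne w^-$.

First, for $\Hone$-a.e.\ $x\in J_w$, the functions $y\mapsto w(x+ty)$ converge in $L^2_{\rm loc}(\R^2)$, as $t\searrow0$, to the step function equal to $w^\pm(x)$ on $\{\pm y\cdot\nu(x)>0\}$. For bounded $w$ this is immediate from the definition of a jump point. For general $w$ it is \cite[Section 5.9, Theorem 3]{EG}.

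Second, jumps can be counted on horizontal lines. For a.e.\ $x_2$ we have $w(\cdot,x_2)\in BV(\T)$, and
\begin{equation}\label{slicing}
\int_0^1\sum_{a\in\T}|w(a+,x_2)-w(a-,x_2)|^3\,dx_2=\int_{J_w}|w^+-w^-|^3\,|\nu_1|\,d\Hone .
\end{equation}
This is the slicing theorem \cite[Section 3.11, in particular Theorem 3.108]{AFP}, combined with the area formula for the projection of $J_w$ to the $x_2$-axis.

\subsection{Statement and proof of the lower bound}

The following is \cite[Theorem 3.4]{NY}, where it is also assumed that $w$ is bounded and that the convergence is in $L^3$.

\begin{theorem}\label{thm:lower}
Let $\e_n\searrow0$. Suppose that $w_n$ has vanishing mean and that $w_n\to w$ in $L^2(\T^2)$, with $w\in BV(\T^2)$. Then
\[
\liminf_{n\to\infty}\E_{\e_n}(w_n)\ge\int_{J_w}\frac{|w^+-w^-|^3}{12\sqrt{1+\frac14(w^++w^-)^2}}\,d\Hone .
\]
\end{theorem}

\begin{proof}
We may assume that the left side is a finite number $L$. After passing to a subsequence, $w_n\in\A$, $\E_{\e_n}(w_n)\to L$ and $w_n\to w$ a.e. By \eqref{intro} and Fatou's lemma, $\int_0^r\|\partial_1^hw\|_3^3\,dh\le6r^2L$ for every $r>0$. Hence
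\[
\liminf_{h\searrow0}\frac1h\|\partial_1^hw\|_3^3\le12L .
\]
Every $g\in BV(\T)$ satisfies
\[
\liminf_{h\searrow0}\frac1h\int_0^1|g(s+h)-g(s)|^3\,ds\ge\sum_{a\in\T}|g(a+)-g(a-)|^3 .
\]
To see this, choose finitely many jump points $a$ and keep only the intervals $(a-h,a)$, which are disjoint for small $h$. We apply this to $g=w(\cdot,x_2)$. Fatou's lemma in $x_2$ and \eqref{slicing} then give
\begin{equation}\label{almost}
\int_{J_w}|w^+-w^-|^3\,|\nu_1|\,d\Hone\le12L .
\end{equation}

It remains to find $|\nu_1|$. Since $\|f_{w_n}\|_2^2\le2\e_n\E_{\e_n}(w_n)\to0$, equation \eqref{burgers} gives $\partial_2w=\partial_1\frac12w^2$ in distributions. This equation is preserved by translations, dilations and limits in $L^2_{\rm loc}$. It therefore holds for the step function at $\Hone$-a.e.\ point of $J_w$, where it is the Rankine--Hugoniot condition $\nu_2=\frac12(w^++w^-)\nu_1$. Thus $|\nu_1|=\big(1+\frac14(w^++w^-)^2\big)^{-1/2}$, and \eqref{almost} is the claim.
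\end{proof}

\begin{remark}
The constant $6$ in \eqref{intro} and \eqref{key} is optimal for every $r\le\frac12$. Let $d(x_1)$ be the signed distance to $\{0,\frac12\}$ in $\T$, and let $w_\e=\tanh(d/(2\e))$. Then $\eta_{w_\e}=\partial_1\frac12(1-w_\e^2)$ and $\frac12(1-w_\e^2)=\e|\partial_1w_\e|$, so
\[
\E_\e(w_\e)\le\int_0^1\tfrac12(1-w_\e^2)|\partial_1w_\e|\,dx_1\le\tfrac43 .
\]
The limit $w=\operatorname{sgn}d$ has $\|\partial_1^hw\|_3^3=16h$ for $0<h\le\frac12$. So the left side of \eqref{intro} tends to $\frac43$ as $\e\to0$.
\end{remark}

\end{document}
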